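\documentclass[12pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,dsfont,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\KK{\mathcal K}
\def\MM{\mathcal M}
\def\eps{\varepsilon}
\def\one{\mathds 1}

\begin{document}
\title{\textbf{Smooth fit in time for optimal stopping:\\ from Rost's reversed barriers to polar sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the value function of a finite-horizon optimal stopping problem with time-independent gain is continuously differentiable in time. This property links optimal stopping to Rost's solution of the Skorokhod embedding problem. In the Stefan problem it is the continuity of the temperature. For a large class of Feller processes we prove that it holds at a point $x$, for every bounded continuous gain, if and only if $x$ is regular for itself. For elliptic diffusions and symmetric L\'evy processes in any dimension we prove that, whatever the gain, it fails at most on a polar set, and that it can fail on any compact polar set. For Brownian motion we find the sharp regularity of the gain that excludes exceptional points. H\"older continuity is enough in the plane. In higher dimensions $C^{1,1}$ is enough, but $C^{1,\alpha}$ is not for any $\alpha<1$.
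\end{abstract}

\noindent\textbf{MSC2020:} 60G40, 60J45, 60J65, 35R35.
\vspace{6pt}

\noindent\textbf{Key words:} optimal stopping, smooth fit, Rost's barriers, Stefan problem, polar sets.

\section{Introduction}

Skorokhod's problem \cite{Sk} asks for a stopping time at which a Brownian motion has a prescribed law $\mu$. Rost's solution \cite{Ro} stops the time-space process when it enters a \emph{reversed barrier}, a set whose spatial sections shrink as time passes (see \cite{Ch} and \cite{CP}). McConnell \cite{Mc} identified the boundary of this set with the free boundary of a Stefan problem with latent heat $\mu$, and pointed to a connection with optimal stopping. That connection was developed by Cox and Wang \cite{CW} and by De Angelis \cite{DA18}. If $\nu$ is the initial law and $\frac12G''=\nu-\mu$, the barrier is the stopping set of
\begin{equation}\label{intro}
V(t,x)=\sup_{0\le\tau\le t}\EE_x G(B_\tau),
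\end{equation}
drawn against the time $t$ left to maturity. Related identities, and extensions to several marginals and to higher dimensions, can be found in \cite{BCGH,CG,COT,KK}.

The proof in \cite{DA18} rests on a regularity result. Although $G$ may have corners and $V_x$ may jump at the boundary, the time derivative $V_t$ is continuous \cite[Prop.~3.15]{DA18}. We call this \emph{smooth fit in time}. It is what allows $V_t$ to be recognised as the density of the paths that have not yet been stopped. In the Stefan problem it says that the temperature is continuous, and for an American option it says that the theta is continuous. It is therefore natural to ask for which processes and which gains it holds.

The known answers need special structure. Caffarelli and Friedman \cite{CFr} proved continuity of the temperature in every dimension when the latent heat is constant. Blanchet, Dolbeault and Monneau \cite{BDM} treated one-dimensional problems with regular, non-degenerate data, and Laurence and Salsa \cite{LS} treated a class of convex payoffs on several assets. Athanasopoulos, Caffarelli and Milakis \cite{ACM18,ACM19} covered smooth obstacles for the Laplacian and the fractional Laplacian. De Angelis \cite{DA22} extended his result to one-dimensional diffusions and gains that are differences of convex functions. In a general Markovian setting De Angelis and Peskir \cite{DP} obtain $C^1$ regularity for differentiable gains, \emph{provided} the boundary point is probabilistically regular for the stopping set. That hypothesis concerns an unknown set and has to be checked problem by problem.

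In this paper the gain is an arbitrary bounded continuous function and the state space has any dimension. We prove four results.
\begin{itemize}
\item Smooth fit in time holds at $x$ for every gain if and only if the process started at $x$ returns to $x$ immediately (Theorem \ref{thm:point}). Thus the result of \cite{DA18} needs no structure of $G$ at all. It reflects the fact that linear Brownian motion has this property.
\item For symmetric processes, and for those obtained from them by a change of measure, smooth fit in time fails at most on a polar set, and every compact polar set is exceptional for some gain (Theorem \ref{thm:polar}). The probabilistic regularity assumed in \cite{DP} is shown to be necessary as well as sufficient, and to hold automatically off a polar set.
\item There are no exceptional points where the generator applied to the gain is bounded below (Theorem \ref{thm:generator}). This extends the continuity statement of Caffarelli and Friedman to L\'evy processes whose jump measures need not resemble that of a stable process.
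\item For Brownian motion in $\RR^d$ the borderline between good and bad gains is given by an explicit integral test (Theorem \ref{thm:sharp}). As a consequence, for $d\ge3$ the temperature in the Stefan problem can be discontinuous with a latent heat that lies in every $L^p$, $p<\infty$.
\end{itemize}
To our knowledge these are the first results of this kind for merely continuous gains, and the first examples in which smooth fit in time fails for Brownian motion with a continuous time-independent gain. Our conclusions are qualitative. Several of the PDE papers above also give a modulus of continuity or allow time-dependent obstacles, and we do neither.

The proofs are probabilistic. We first show that $V$ is almost convex in time. The starting point, that the negative part of a second difference in time is a subsolution, is familiar from obstacle problems with smooth data (see \cite{CFi,ACM19}, \cite[Prop.~3.4]{FRS} and \cite{Mu}). We combine it with continuity of translations in $L^1$, which requires no bound on second derivatives. The exceptional set is then controlled by a version of Kellogg's theorem that applies to an uncountable monotone family of sets at once. The sharp test comes from the rate at which Brownian motion leaves its starting point \cite{DE,Sp}, which replaces the law of the iterated logarithm in the usual proofs of smooth fit. To show that exceptional sets occur we start from a reversed barrier and recover the gain, an idea taken from \cite{CW}.

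Section \ref{sec:sett} contains the setting and the main results. Section \ref{sec:OS} analyses the optimal stopping problem. Section \ref{sec:sk} returns to reversed barriers and constructs the exceptional sets. The appendix verifies our assumptions for diffusions and L\'evy processes.

\section{Setting and main results}\label{sec:sett}

Let $E$ be a locally compact separable metric space and $m$ a Radon measure on $E$. Let $X$ be a Feller process on $E$ with c\`adl\`ag paths, laws $\PP_x$ and semigroup $P_t$, equipped with its usual augmented filtration. We allow $X$ to be killed at a constant rate $\lambda\ge0$, and in no other way. Functions vanish at the cemetery unless stated otherwise, so killing is the same as discounting. Throughout the paper we assume:
\begin{itemize}
\item[(A.1)] $P_t(x,dy)=p_t(x,y)m(dy)$, with $p$ continuous on $(0,\infty)\times E\times E$;
\item[(A.2)] $\sup_{x\in E}\int_E\sup_{a\le t\le b}p_t(x,y)\,m(dy)<\infty$ whenever $0<a<b$.
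\end{itemize}
By Scheff\'e's lemma, $(t,x)\mapsto p_t(x,\cdot)$ is continuous with values in $L^1(m)$. Hence $(t,x)\mapsto P_tf(x)$ is continuous on $(0,\infty)\times E$ for bounded Borel $f$. The main examples, with $E=\RR^d$, are:
\begin{itemize}
\item[(E.1)] It\^o diffusions with a bounded, Lipschitz, uniformly elliptic diffusion matrix and a bounded Borel drift;
\item[(E.2)] L\'evy processes whose exponent satisfies $\operatorname{Re}\psi(\xi)\ge c|\xi|^{\gamma}$ for large $|\xi|$, for some $c,\gamma>0$.
\end{itemize}
We write $T_A:=\inf\{r>0:X_r\in A\}$. A point $x$ is \emph{regular} for $A$ if $\PP_x(T_A=0)=1$. Otherwise this probability is zero and $x$ is \emph{irregular}. The set $A$ is \emph{polar} if $\PP_x(T_A<\infty)=0$ for all $x$.

For a gain $G\in C_b(E)$ we consider
\begin{equation}\label{V}
V(t,x):=\sup_{0\le\tau\le t}\EE_xG(X_\tau),\qquad (t,x)\in[0,\infty)\times E .
\end{equation}
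Here $t$ is the time to maturity, so $V$ is nondecreasing in $t$. The continuation set is $\CC:=\{V>G\}$ and the stopping set is $\DD:=\{V=G\}$. We use the following standard facts (see \cite{PSt} and \cite[Sec.~2]{PSh}). The function $V$ is bounded and continuous. The process $V(t-r,X_r)$, $r\in[0,t]$, is a supermartingale, and it is a martingale when stopped at
\[
\tau_*(t):=\inf\{r\ge0:V(t-r,X_r)=G(X_r)\}\le t .
\]
By monotonicity in $t$ the stopping set is a reversed barrier:
\[
\DD=\{(t,x):t\le s(x)\},\qquad s(x):=\sup\{t\ge0:V(t,x)=G(x)\}\in[0,\infty],
\]
and $s$ is upper semicontinuous. Our object of study is the exceptional set
\[
\KK_G:=\{x\in E: t\mapsto V(t,x)\text{ is not differentiable on }(0,\infty)\}.
\]

\begin{theorem}\label{thm:point}
\begin{itemize}
\item[i)] For every $G\in C_b(E)$ the one-sided derivatives $\partial_t^\pm V$ exist on $(0,\infty)\times E$. They coincide, and are jointly continuous, at all points except the points $(s(x),x)$ with $x\in\KK_G$. If $x\in\KK_G$, then $0<s(x)<\infty$ and
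\[
\partial^-_tV(s(x),x)=0<\partial^+_tV(s(x),x).
\]
\item[ii)] A point $x$ lies outside $\KK_G$ for every $G\in C_b(E)$ if and only if $x$ is regular for $\{x\}$.
\end{itemize}
\end{theorem}

So $V_t$ is continuous for every continuous gain if $X$ is a one-dimensional diffusion in (E.1), a one-dimensional L\'evy process with a Gaussian part, or a one-dimensional stable process of index larger than one. For the diffusions in (E.1) with $d\ge2$ points are polar, and exceptional points do occur. To describe them we use a further assumption.
\begin{itemize}
\item[(S)] There is a Feller process $Y$ on $E$ satisfying (A.1) with $p_t(x,y)=p_t(y,x)$, such that for each starting point the laws of $X$ and $Y$ on each bounded time interval are equivalent.
\end{itemize}
It holds in (E.1), and in (E.2) when $X$ is symmetric.

\begin{theorem}\label{thm:polar}
Assume (S).
\begin{itemize}
\item[i)] The set $\KK_G$ is polar for every $G\in C_b(E)$.
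\item[ii)] Every compact polar set is contained in $\KK_G$ for some $G\in C_c(E)$.
\item[iii)] Let $0<s(x)<\infty$. Then $x\in\KK_G$ if and only if $(s(x),x)$ is irregular for $\DD$, that is, $\PP_x$-a.s.\ one has $(s(x)-r,X_r)\in\CC$ for all sufficiently small $r>0$.
\end{itemize}
\end{theorem}

For instance, in (E.1) with $d\ge2$ the exceptional set has Hausdorff dimension at most $d-2$, however rough the gain is.

We next give conditions on $G$ that exclude a given point $x$. The first requires some overlap between the laws of $X$ at two small times.
\begin{itemize}
\item[(A.3)] There is $\theta>0$ such that, for every sufficiently large $L$, one can find $C_L<\infty$ and a sequence $\delta_n\downarrow0$ with
\[
\int_E\min\{p_{\delta_n}(x,y),\,C_L\,p_{L\delta_n}(x,y)\}\,m(dy)\ge\theta\quad\text{for all }n .
\]
\end{itemize}
This holds at every $x$ in (E.1), and in (E.2) when $X$ is symmetric or has a non-degenerate Gaussian part.

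\begin{theorem}\label{thm:generator}
If (A.3) holds at $x$ and $\liminf_{r\downarrow0}\,(P_rG(x)-G(x))/r>-\infty$, then $x\notin\KK_G$.
\end{theorem}

In the examples the condition on $G$ holds whenever a $C^2$ function touches $G$ from below at $x$. In particular it holds everywhere for locally semiconvex gains.

For Brownian motion the exact threshold can be found. Call $\omega:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is continuous and strictly increasing, $\omega(0)=0$, and $\omega(\varrho)/\varrho^2$ increases to $+\infty$ as $\varrho$ decreases to $0$. Only its behaviour near zero matters. Set
\[
I_2(\omega):=\int_{0+}\frac{d\omega(\varrho)}{\omega(\varrho)\log(\omega(\varrho)/\varrho^2)},\qquad
I_d(\omega):=\int_{0+}\Big(\frac{\varrho^2}{\omega(\varrho)}\Big)^{\frac{d-2}{2}}\frac{d\omega(\varrho)}{\omega(\varrho)}\quad(d\ge3).
\]
Let $\MM_\varrho f(x)$ be the mean of $f$ over the sphere with centre $x$ and radius $\varrho$.

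\begin{theorem}\label{thm:sharp}
Let $X=B$ be standard Brownian motion in $\RR^d$, $d\ge2$, and let $\omega$ be a gauge.
\begin{itemize}
\item[i)] If $I_d(\omega)=\infty$ and $G(x)-\MM_\varrho G(x)\le\omega(\varrho)$ for small $\varrho$, then $x\notin\KK_G$.
\item[ii)] If $I_d(\omega)<\infty$, $G$ is radial about $x$, $G(x)-\MM_\varrho G(x)\ge\omega(\varrho)$ for small $\varrho$, and $s(x)<\infty$, then $x\in\KK_G$.
\end{itemize}
\end{theorem}

\begin{coroll}\label{cor:dim}
For standard Brownian motion in $\RR^d$ and $G\in C_b(\RR^d)$, the derivative $V_t$ exists and is continuous on $(0,\infty)\times\RR^d$ in each of the following cases:
\begin{itemize}
\item[i)] $d=1$;
\item[ii)] $d=2$ and $G$ is locally H\"older continuous;
\item[iii)] $d\ge3$ and $G(x)-\MM_\varrho G(x)\le C_x\,\varrho^2|\log\varrho|^{2/(d-2)}$ for every $x$ and all small $\varrho$.
\end{itemize}
For $d=2$ the conclusion fails for some continuous gain. For $d\ge3$ the exponent $2/(d-2)$ cannot be increased, and the conclusion fails for a gain that belongs to $C^{1,\alpha}$ for all $\alpha<1$.
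\end{coroll}

\begin{remark}
For Brownian motion $G$ may be Lipschitz instead of bounded, as it is in \cite{DA18}. In Step 1 of Proposition \ref{prop:convex} one works on a bounded time interval $[0,b]$ and replaces $2\|G\|_\infty$ by $\sup_x(V(b,x)-G(x))<\infty$. The rest of Section \ref{sec:OS} is unchanged.
\end{remark}

\section{Analysis of the optimal stopping problem}\label{sec:OS}

We begin with the difference quotients
\[
R(t_1,t_2,x):=\frac{V(t_2,x)-V(t_1,x)}{t_2-t_1}\ge0,\qquad 0\le t_1<t_2 .
\]
Since $V$ is nondecreasing in time, $\tau_*(t_1)\le\tau_*(t_2)$.

\begin{lemma}\label{lem:R}
For every stopping time $\rho\le t_1$,
\begin{align}
R(t_1,t_2,x)&\le\EE_x\big[R(t_1-\rho,t_2-\rho,X_\rho)\one_{\{\rho<\tau_*(t_2)\}}\big],\label{R1}\\
R(t_1,t_2,x)&=\EE_x\big[R(t_1-\rho,t_2-\rho,X_\rho)\big]\qquad\text{if }\rho\le\tau_*(t_1).\label{R2}
\end{align}
\end{lemma}
\begin{proof}
Up to $\tau_*(t_1)$ both $V(t_1-r,X_r)$ and $V(t_2-r,X_r)$ are martingales, which gives \eqref{R2}. Up to $\sigma:=\rho\wedge\tau_*(t_2)$ the first is a supermartingale and the second is a martingale. Hence $R(t_1,t_2,x)\le\EE_xR(t_1-\sigma,t_2-\sigma,X_\sigma)$. On $\{\tau_*(t_2)\le\rho\}$ we have $G(X_\sigma)\le V(t_1-\sigma,X_\sigma)\le V(t_2-\sigma,X_\sigma)=G(X_\sigma)$, so the integrand vanishes there.
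\end{proof}

The next result says that $V$ is Lipschitz and almost convex in time.

\begin{prop}\label{prop:convex}
\begin{itemize}
\item[i)] For each $a>0$ there is $M_a<\infty$ with $R(t_1,t_2,x)\le M_a$ for all $a\le t_1<t_2$ and $x\in E$.
\item[ii)] Let $0<a<b$ and let $Q\subset E$ be compact. There is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{four}
R(t_1,t_2,x)\le R(t_3,t_4,x)+\varpi(t_4-t_1)
\end{equation}
whenever $a\le t_1<t_2\le t_3<t_4\le b$ and $x\in Q$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1}. Put $h:=t_2-t_1$. For every $y\in E$,
\[
\int_{a/2}^aR(t_1-r,t_2-r,y)\,dr=\frac1h\int_0^h\big[V(t_1-\tfrac a2+k,y)-V(t_1-a+k,y)\big]dk\le2\|G\|_\infty .
\]
Apply \eqref{R1} with $\rho=r$ and average over $r\in[a/2,a]$. This gives
\[
R(t_1,t_2,x)\le\frac{4\|G\|_\infty}{a}\int_E\sup_{a/2\le r\le a}p_r(x,y)\,m(dy),
\]
and i) follows from (A.2).
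\vspace{6pt}

\noindent\emph{Step 2}. For $r\in[a/4,a/2]$ let
\[
Z(r,y):=\big[R(t_1-r,t_2-r,y)-R(t_3-r,t_4-r,y)\big]^+\le M_{a/2}.
\]
Since $\tau_*(t_2)\le\tau_*(t_3)$, we may use \eqref{R2} for $(t_3,t_4)$ with $\rho=r\wedge\tau_*(t_2)$. As $R\ge0$, this yields
\[
R(t_3,t_4,x)\ge\EE_x\big[R(t_3-r,t_4-r,X_r)\one_{\{r<\tau_*(t_2)\}}\big].
\]
Subtracting this from \eqref{R1} and averaging over $r$ we obtain
\begin{equation}\label{Z}
R(t_1,t_2,x)-R(t_3,t_4,x)\le\frac4a\int_{a/4}^{a/2}\int_Ep_r(x,y)Z(r,y)\,m(dy)\,dr .
\end{equation}

\noindent\emph{Step 3}. Let $\Omega(h,y)$ be the supremum of $\int_{a/4}^{a/2}Z(r,y)dr$ over all admissible $t_1,\dots,t_4$ with $t_4-t_1\le h$. It is bounded, and it is lower semicontinuous in $y$. Fix $y$. By Step 1, $V(\cdot,y)$ has a bounded a.e.\ derivative $w$ on $[a/2,\infty)$. The difference in the definition of $Z(r,y)$ is the average of $w(t-r)-w(t'-r)$ over $(t,t')\in[t_1,t_2]\times[t_3,t_4]$. Therefore
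\[
\Omega(h,y)\le\sup_{0\le k\le h}\int_{a/2}^b|w(t+k)-w(t)|\,dt\longrightarrow0\quad\text{as }h\downarrow0,
\]
by continuity of translations in $L^1$.

Given $\eps>0$, the $L^1$-continuity of $p$ provides a compact set $Q'$ such that $P_r\one_{E\setminus Q'}(x)\le\eps$ for $(r,x)\in[a/4,a/2]\times Q$. Let $C$ be the maximum of $p$ on $[a/4,a/2]\times Q\times Q'$. If $t_4-t_1\le h$ and $x\in Q$, the right-hand side of \eqref{Z} is at most
\[
\eps M_{a/2}+\frac{4C}{a}\int_{Q'}\Omega(h,y)\,m(dy).
\]
The last integral tends to zero with $h$ by dominated convergence. Since $\eps$ is arbitrary, ii) follows.
\end{proof}

\begin{prop}\label{prop:u}
The derivatives $u:=\partial_t^+V$ and $\partial^-_tV$ exist on $(0,\infty)\times E$, and $0\le\partial_t^-V\le u$. The function $u$ is upper semicontinuous and $\partial^-_tV$ is lower semicontinuous. For $0<a<t$ and every stopping time $\rho\le t-a$,
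\begin{equation}\label{sub}
u(t,x)\le\EE_xu(t-\rho,X_\rho),\qquad\text{with equality if }\rho\le\tau_*(t).
\end{equation}
Moreover $u$ is continuous at each point of $\CC$.
\end{prop}
\begin{proof}
\emph{Step 1}. We work in a compact set on which \eqref{four} holds. For $0<h'<h$, the quotient $R(t,t+h,x)$ is a convex combination of $R(t,t+h',x)$ and $R(t+h',t+h,x)$. Hence \eqref{four} gives $R(t,t+h',x)\le R(t,t+h,x)+\varpi(h)$. Taking the upper limit in $h'$ and then the lower limit in $h$, we see that $u$ exists and that
\begin{equation}\label{inf}
u(t,x)=\inf_{h}\big[R(t,t+h,x)+\varpi(h)\big],
\end{equation}
the infimum being over small $h>0$. So $u$ is upper semicontinuous. In the same way $\partial^-_tV(t,x)=\sup_h[R(t-h,t,x)-\varpi(h)]$ exists and is lower semicontinuous. The inequality $\partial^-_tV\le u$ follows from \eqref{four}. Letting $t_2\downarrow t_1=t$ in Lemma \ref{lem:R} and using the bound $M_a$, we get \eqref{sub}.
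\vspace{6pt}

\noindent\emph{Step 2}. Let $(t_0,x_0)\in\CC$. Choose $a\in(0,t_0)$ and an open set $O\ni x_0$ with $[a,\infty)\times O\subset\CC$. Let $Q\subset O$ be a compact neighbourhood of $x_0$ and let $\eps<t_0-a$. For $|t-t_0|<\eps$ and $x\in Q$, put $r:=t-t_0+\eps$ and apply \eqref{sub} with $\rho=r\wedge\tau_*(t)$. We find
\begin{equation}\label{osc}
\big|u(t,x)-P_r[u(t_0-\eps,\cdot)](x)\big|\le M_a\sup_{y\in Q}\PP_y(X\text{ leaves }O\text{ by time }2\eps).
\end{equation}
The function $(t,x)\mapsto P_r[u(t_0-\eps,\cdot)](x)$ is continuous at $(t_0,x_0)$. The right-hand side of \eqref{osc} tends to zero with $\eps$, because $X$ is Feller. So $u$ is continuous at $(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point} i)]
On $(s(x),\infty)$ the function $V(\cdot,x)$ is locally Lipschitz with a continuous right derivative, so it is $C^1$. On $(0,s(x))$ it is constant, and its left derivative at $s(x)$ is zero. Thus $x\in\KK_G$ exactly when $0<s(x)<\infty$ and $u(s(x),x)>0$. At a point where $\partial^-_tV=u$, both functions are continuous, since the smaller is lower semicontinuous and the larger is upper semicontinuous.
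\end{proof}

The following lemma is the tool for excluding a point from $\KK_G$.

\begin{lemma}\label{lem:fine}
Let $0<t:=s(x)<\infty$, $J:=u(t,x)$ and $U:=V(t,\cdot)-G$. Let $\rho_n$ be stopping times with $0<\rho_n\le\eps_n$, where the constants $\eps_n$ tend to zero. Then $u(t-\rho_n,X_{\rho_n})\to J$ in $\PP_x$-probability. If $J>0$, then
\begin{equation}\label{growth}
\PP_x\big(U(X_{\rho_n})\le J\rho_n/2\big)\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
The variables $\xi_n:=u(t-\rho_n,X_{\rho_n})-J$ are uniformly bounded for large $n$. Upper semicontinuity gives $\xi_n^+\to0$ a.s., and \eqref{sub} gives $\EE_x\xi_n\ge0$. Hence $\EE_x|\xi_n|\to0$. By \eqref{inf}, for small $r>0$ and $y$ near $x$,
\[
u(t-r,y)\le R(t-r,t,y)+\varpi(r)\le U(y)/r+\varpi(r),
\]
and \eqref{growth} follows.
\end{proof}

We shall apply the lemma to stopping times of one particular form. Let $\Gamma\subset[0,\infty)\times E$ be closed, and suppose that $\PP_x$-a.s.\ $(r,X_r)\in\Gamma$ for arbitrarily small $r>0$. Choose $\delta_n\in(0,1/n)$ so that a visit to $\Gamma$ occurs during $[\delta_n,1/n]$ with probability at least $1/2$. Then
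\begin{equation}\label{device}
\rho_n:=\inf\{r\ge\delta_n:(r,X_r)\in\Gamma\}\wedge\tfrac1n\quad\text{satisfies}\quad\PP_x\big((\rho_n,X_{\rho_n})\in\Gamma\big)\ge\tfrac12 .
\end{equation}

\begin{coroll}\label{cor:thin}
Every $x\in\KK_G$ is irregular for the set $\{y:s(y)\ge s(x)\}$, and hence for $\{x\}$.
\end{coroll}
\begin{proof}
That set is $\{U=0\}$. If $x$ were regular for it, then \eqref{device} with $\Gamma=[0,\infty)\times\{U=0\}$ would contradict \eqref{growth}.
\end{proof}

This proves the ``if'' part of Theorem \ref{thm:point} ii). The converse is proved in Section \ref{sec:sk}.

\subsection{The exceptional set}

Kellogg's theorem states that the irregular points of a closed set form a polar set. It does not apply directly to Corollary \ref{cor:thin}, where the closed set changes with the point. We prove the version that is needed.

Let $X$ be symmetric, let $\alpha>0$ and put $g_\alpha(x,y):=\int_0^\infty e^{-\alpha t}p_t(x,y)dt$. We use three classical facts (see \cite[Ch.~VI]{BG} and \cite[Chs.~2 and 4]{FOT}).
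\begin{itemize}
\item[(K.1)] A compact set $F$ carries a finite measure $\eta$, its equilibrium measure, such that $\int g_\alpha(x,y)\eta(dy)=\EE_xe^{-\alpha T_F}$ for all $x$.
\item[(K.2)] For a closed set $A$, $\eta$-a.e.\ point of $A$ is regular for $A$. (The irregular points form a polar set, and a measure with bounded potential does not charge polar sets.)
\item[(K.3)] If $y$ is regular for $A$, then $g_\alpha(x,y)=\EE_x[e^{-\alpha T_A}g_\alpha(X_{T_A},y)]$ for all $x$. (This is a case of Hunt's switching identity.)
\end{itemize}

\begin{lemma}\label{lem:kellogg}
Assume (S) and let $f:E\to\RR$ be upper semicontinuous. The set of points $x$ that are irregular for $A_x:=\{y:f(y)\ge f(x)\}$ is polar.
\end{lemma}
\begin{proof}
Regular points and polar sets are the same for $X$ and $Y$, so we may assume that $X$ is symmetric. Put $\phi_\alpha(x):=\EE_x\exp(-\alpha T_{A_x})$.
\vspace{6pt}

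\noindent\emph{Step 1}. Let $D_c:=\inf\{r\ge0:f(X_r)\ge c\}$ and $\chi(c,y):=\EE_ye^{-\alpha D_c}$. The function $\chi$ is Borel in $y$, and it is left-continuous in $c$ by quasi-left-continuity. So it is jointly Borel. By the Markov property,
\[
\phi_\alpha(x)=\lim_{\delta\downarrow0}\int_Ep_\delta(x,y)\chi(f(x),y)\,m(dy),
\]
and thus $\phi_\alpha$ is Borel. If $x$ is irregular for $A_x$, then $\phi_\alpha(x)\to0$ as $\alpha\to\infty$. The set in the statement is therefore covered by the sets $\{\phi_\alpha\le1/3\}$, $\alpha\in\mathbb N$. A Borel set is polar if its compact subsets are \cite[Sec.~I.10]{BG}. So it suffices to show that every compact $F\subset\{\phi_\alpha\le1/3\}$ is polar.
\vspace{6pt}

\noindent\emph{Step 2}. Let $\eta$ be the equilibrium measure of such a set $F$. Its potential is at most $1$, and by (K.2) it equals $1$ at $\eta$-a.e.\ point. For $x\in F$ and $T:=T_{A_x}$, facts (K.2) and (K.3) give
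\[
\int_{A_x}g_\alpha(x,y)\eta(dy)=\EE_x\Big[e^{-\alpha T}\int_{A_x}g_\alpha(X_T,y)\eta(dy)\Big]\le\phi_\alpha(x)\le\frac13 .
\]
For every pair $(x,y)$, either $y\in A_x$ or $x\in A_y$. Since $g_\alpha$ is symmetric,
\[
\eta(F)=\iint g_\alpha(x,y)\eta(dy)\eta(dx)\le2\int\!\!\int_{A_x}g_\alpha(x,y)\eta(dy)\eta(dx)\le\frac23\,\eta(F).
\]
Hence $\eta=0$, and $F$ is polar by (K.1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar} i) and iii)]
Part i) follows from Corollary \ref{cor:thin} and Lemma \ref{lem:kellogg} with $f=\arctan s$. We prove iii) in three steps. Write $t:=s(x)$ and $J:=u(t,x)$.
\vspace{6pt}

\noindent\emph{Step 1}. Suppose that $(t,x)$ is regular for $\DD$. Apply \eqref{device} with $\Gamma=\{(r,y):(t-r,y)\in\DD\}$. We have $u=0$ at every point of $\DD$ with positive time coordinate and space coordinate outside $\KK_G$. By i), $X$ does not visit $\KK_G$ at positive times. So $u(t-\rho_n,X_{\rho_n})=0$ with probability at least $1/2$, and Lemma \ref{lem:fine} gives $J=0$.
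\vspace{6pt}

\noindent\emph{Step 2}. We show that $u>0$ on $\CC$. Let $(t_1,y)\in\CC$. Since $V(t_1,y)>V(s(y),y)$, there is $t_0\in(s(y),t_1)$ with $u(t_0,y)>0$. By continuity there are $c>0$ and an open set $O\ni y$ such that $u(t_0,\cdot)\ge c$ on $O$ and $[t_0,t_1]\times O\subset\CC$. From \eqref{sub},
\[
u(t_1,y)\ge c\,\PP_y(X\text{ stays in }O\text{ up to time }t_1-t_0).
\]
To see that this probability is positive we may assume that $X$ is symmetric. Let $P^O$ be the semigroup killed on leaving $O$. It is a strongly continuous self-adjoint semigroup on $L^2(O,m)$, so each $P^O_r$ is injective. For small $\delta>0$ the measure $P^O_\delta(y,\cdot)$ is nonzero and has a density $f\le p_\delta(y,\cdot)\in L^2(m)$. With $r:=t_1-t_0-\delta$, the probability equals $\int fP^O_r1\,dm=\int P^O_rf\,dm>0$.
\vspace{6pt}

\noindent\emph{Step 3}. Suppose that $(t,x)$ is irregular, so that $\sigma:=\inf\{r>0:(t-r,X_r)\in\DD\}>0$ a.s. Choose $\eps<t/2$ with $\PP_x(\sigma>\eps)>0$. For $0<\delta<\eps$, the Markov property at $\delta$ and the equality in \eqref{sub} give
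\[
\EE_xu(t-\delta,X_\delta)\ge\EE_x\big[u(t-\eps,X_\eps)\one_{\{\sigma>\eps\}}\big].
\]
The right-hand side is positive by Step 2. The left-hand side tends to $J$ as $\delta\downarrow0$ by Lemma \ref{lem:fine}. So $J>0$.
\end{proof}

\subsection{Further regularity under conditions on the gain}

In the next two proofs, when $0<t:=s(x)<\infty$, we keep the notation $J$ and $U$ of Lemma \ref{lem:fine} and write $M:=M_{t/2}$. The supermartingale property and Proposition \ref{prop:convex} give
\begin{equation}\label{super}
P_\delta[V(t,\cdot)]\le V(t+\delta,\cdot)\le V(t,\cdot)+M\delta\quad\text{on $E$, for all }\delta>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:generator}]
Suppose that $x\in\KK_G$, so that $J>0$. Since $V(t,x)=G(x)$, the assumption on $G$ and \eqref{super} give a constant $C$ with $P_\delta U(x)\le C\delta$ for small $\delta$. Fix $L$ as in (A.3), so large that $2C/(JL)\le\theta/2$, and let $A_n:=\{U\le JL\delta_n/2\}$. By Markov's inequality $P_{\delta_n}\one_{E\setminus A_n}(x)\le\theta/2$ for large $n$. Consequently
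\[
C_L\,\PP_x(X_{L\delta_n}\in A_n)\ge\int_{A_n}\min\{p_{\delta_n}(x,y),C_L\,p_{L\delta_n}(x,y)\}\,m(dy)\ge\frac\theta2 .
\]
This contradicts \eqref{growth} with $\rho_n=L\delta_n$.
\end{proof}

For Theorem \ref{thm:sharp} we recall the tests of Dvoretzky and Erd\H os \cite{DE} and of Spitzer \cite{Sp}, in their form for small times \cite[Sec.~4.12]{IM}. Let $h$ be positive and nondecreasing near zero, with $h(0+)=0$. Consider the integral $\int_{0+}h(r)^{d-2}dr/r$ if $d\ge3$, and $\int_{0+}|\log h(r)|^{-1}dr/r$ if $d=2$. The event that $|B_r|\le\sqrt r\,h(r)$ for arbitrarily small $r>0$ has $\PP_0$-probability one if the integral diverges, and zero if it converges.

For $\kappa>0$ take $h(r)=\omega^{-1}(\kappa r)/\sqrt r$. The substitution $\kappa r=\omega(\varrho)$ turns $h(r)^2$ into $\kappa\varrho^2/\omega(\varrho)$. So $h$ is admissible, and its integral converges exactly when $I_d(\omega)$ does. As $\kappa$ is arbitrary, $\PP_0$-a.s.
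\begin{equation}\label{test}
\liminf_{r\downarrow0}\frac{\omega(|B_r|)}{r}=
\begin{cases}0&\text{if }I_d(\omega)=\infty,\\ \infty&\text{if }I_d(\omega)<\infty.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may take $x=0$.
\vspace{6pt}

\noindent\emph{Step 1 (Proof of i)).} Suppose that $0\in\KK_G$. Dividing \eqref{super} by $\delta$ and letting $\delta\downarrow0$ shows that $\frac12\Delta V(t,\cdot)\le M$ in the sense of distributions. So $V(t,y)-M|y|^2/d$ is continuous and superharmonic in $y$. Since $V(t,0)=G(0)$, for small $\varrho$ we have
\begin{equation}\label{mean}
\MM_\varrho U(0)\le M\varrho^2/d+G(0)-\MM_\varrho G(0)\le2\omega(\varrho).
\end{equation}
By \eqref{test} we can apply \eqref{device} with $\Gamma=\{(r,y):\omega(|y|)\le Jr/8\}$. The resulting times $\rho_n$ depend only on the path of $|B|$. Hence, given $(\rho_n,|B_{\rho_n}|)$, the point $B_{\rho_n}$ is uniformly distributed on its sphere. On the event $\{(\rho_n,B_{\rho_n})\in\Gamma\}$, and for large $n$, the conditional mean of $U(B_{\rho_n})$ is at most $J\rho_n/4$ by \eqref{mean}. Markov's inequality gives $\PP_0(U(B_{\rho_n})\le J\rho_n/2)\ge1/4$, which contradicts \eqref{growth}.
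\vspace{6pt}

\noindent\emph{Step 2 (Proof of ii)).} Choose $\varrho_0>0$ with $G(y)\le G(0)-\omega(|y|)$ for $|y|\le\varrho_0$, and put $t:=s(0)$. For $t'>t$ the function $V(t',\cdot)$ is radial. The component of $\{V(t',\cdot)>G\}$ containing the origin is therefore a centred ball, possibly the whole space. In $\CC$ the function $V$ is smooth and solves the heat equation, so $\frac12\Delta V=V_t\ge0$. A radial subharmonic function on a ball has its minimum at the centre. Thus $V(t',\cdot)\ge V(t',0)>G(0)$ on the closure of the ball. Since $V(t',\cdot)=G$ on its boundary, its radius exceeds $\varrho_0$.

Letting $t'\downarrow t$ we get $V(t,y)\ge G(0)$ for $|y|\le\varrho_0$. It follows that $t>0$ and that $U(y)\ge\omega(|y|)$ for such $y$. By \eqref{test}, almost surely for all small $r>0$,
\[
V(t-r,B_r)-G(B_r)\ge\omega(|B_r|)-Mr>0 .
\]
So $(t,0)$ is irregular for $\DD$, and $0\in\KK_G$ by Theorem \ref{thm:polar} iii).
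\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
For $d=1$ every point is regular for itself. For $d=2$, the gauge $C\varrho^\alpha$ with $0<\alpha<2$ has $I_2=\infty$, whereas a gauge equal to $\exp(-|\log\varrho|^{1/2})$ near zero has $I_2<\infty$. For $d\ge3$, a gauge equal to $C\varrho^2|\log\varrho|^\beta$ near zero, with $\beta>0$, has $I_d=\infty$ if and only if $\beta\le2/(d-2)$. The positive statements follow from Theorems \ref{thm:point} i) and \ref{thm:sharp} i).

For the negative statements take one of these gauges with $I_d<\infty$. Let $G$ be radial, smooth away from the origin, equal to $-\omega(|y|)$ near the origin and to $1$ for large $|y|$. Then $V(t,0)\ge P_tG(0)\to1$ as $t\to\infty$. So $s(0)<\infty$ and Theorem \ref{thm:sharp} ii) applies. Finally, $|y|^2|\log|y||^\beta$ is $C^{1,\alpha}$ near the origin for all $\alpha<1$.
\end{proof}

\section{Reversed barriers and the Skorokhod embedding}\label{sec:sk}

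In \cite[Prop.~4.2]{DA18} the continuity of $V_t$ is used to express it through the process killed on the stopping set. Since polar sets are never visited, such a representation holds for every gain, even when $V_t$ is not continuous.

\begin{coroll}\label{cor:rep}
Assume (S). For $G\in C_b(E)$, $(t,x)\in\CC$ and $0<r<t$,
\[
V_t(t,x)=\EE_x\big[V_t(t-r,X_r)\one_{\{r<\tau_*(t)\}}\big].
\]
\end{coroll}
\begin{proof}
Use \eqref{sub} with $\rho=r\wedge\tau_*(t)$. As $\tau_*(t)>0$ and $\KK_G$ is polar, $u(t-\rho,X_\rho)=0$ a.s.\ on $\{\tau_*(t)\le r\}$.
\end{proof}

We now go in the opposite direction, from a barrier to a gain. This will produce the exceptional sets. Assumption (S) is not used in the next two propositions.

\begin{prop}\label{prop:inverse}
Let $\beta:E\to[0,\infty]$ be continuous, with $\beta=\infty$ at the cemetery. Suppose that $O:=\{\beta<\infty\}$ is relatively compact and that $\PP_y(X_1\in O)\le1/2$ for $y\in O$. Define
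\[
v(t,x):=\PP_x\big(\beta(X_r)\le t-r\text{ for all }r\in[0,t]\big),\qquad G(x):=-\int_0^\infty v(a,x)\,da .
\]
Then $G\in C_c(E)$, and its value function is $V(t,x)=-\int_t^\infty v(a,x)\,da$.
\end{prop}
\begin{proof}
\emph{Step 1}. Clearly $v(t,x)=0$ for $t<\beta(x)$, and $v(t,x)\le2^{-\lfloor t\rfloor}$. For a stopping time $\rho\le t$ the strong Markov property gives
\begin{equation}\label{vM}
v(t,x)=\EE_x\big[v(t-\rho,X_\rho)\one_{\{\beta(X_r)\le t-r\text{ for all }r<\rho\}}\big].
\end{equation}
The argument of \eqref{osc} shows that $v$ is continuous on the open set $\{t>\beta(x)\}$. So if $x_n\to x$, then $v(t,x_n)\to v(t,x)$ for all $t\ne\beta(x)$. By dominated convergence $G$ is continuous. It vanishes outside $O$.
\vspace{6pt}

\noindent\emph{Step 2}. Let $W(t,x):=-\int_t^\infty v(a,x)da\ge G(x)$. For a stopping time $\tau\le t$, \eqref{vM} yields
\[
\EE_xG(X_\tau)\le\EE_xW(t-\tau,X_\tau)=-\int_0^\infty\EE_xv(t+a-\tau,X_\tau)\,da\le W(t,x).
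\]
Now take $\tau=\inf\{r\ge0:\beta(X_r)\ge t-r\}\le t$. Then $\beta(X_\tau)\ge t-\tau$, so the first inequality is an equality. Before $\tau$ we have $\beta(X_r)<t-r\le t+a-r$, so the second is an equality as well. Hence $V=W$.
\end{proof}

\begin{prop}\label{prop:thin}
Let $F$ be either a nonempty compact polar set, or a single point that is irregular for itself. Then $F\subset\KK_G$ for some $G\in C_c(E)$.
\end{prop}
\begin{proof}
We construct a barrier with a very thin spike over $F$. Let $\ell(y):=\operatorname{dist}(y,F)$, with $\ell=\infty$ at the cemetery.
\vspace{6pt}

\noindent\emph{Step 1}. In both cases $X$ visits $F$ only finitely often in a bounded time interval. In the second case this is because successive visits are separated by independent, identically distributed, positive times. So the time spent in $F$ is zero, and $P_t\one_F\equiv0$ by continuity in $t$. By Dini's theorem $P_1\one_{\{\ell<\eps\}}\downarrow0$ locally uniformly as $\eps\downarrow0$. We can therefore fix $\kappa>0$ such that $O:=\{\ell<3\kappa\}$ is relatively compact and $\PP_y(X_1\in O)\le1/2$ on $O$.
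\vspace{6pt}

\noindent\emph{Step 2}. Choose $t_0>0$ so small that the event
\[
H:=\{0<\ell(X_r)<2\kappa\text{ for all }r\in(0,t_0]\}
\]
has $\PP_x$-probability at least $3/4$ for every $x\in F$. For $k\ge0$ put $a_k:=2^{-k-1}t_0$ and
\[
N_k(\eps):=\{\ell(X_r)\le\eps\text{ for some }r\in[a_k,t_0]\}.
\]
By quasi-left-continuity, $\bigcap_{\eps>0}N_k(\eps)$ is a.s.\ the event that $X$ visits $F$ during $[a_k,t_0]$. Hence $\PP_x(H\cap N_k(\eps))\downarrow0$ as $\eps\downarrow0$. The convergence is uniform in $x\in F$. This is trivial for a single point. For a polar set, $\PP_x(N_k(\eps))$ is continuous in $x$ by the Markov property at $a_k$, and it decreases to zero, so Dini's theorem applies.

Choose $\kappa>\eps_0>\eps_1>\dots\downarrow0$ with $\PP_x(H\cap N_k(\eps_k))\le2^{-k-3}$ for $x\in F$. Then $H':=H\setminus\bigcup_kN_k(\eps_k)$ satisfies $\PP_x(H')\ge1/2$ for all $x\in F$.
\vspace{6pt}

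\noindent\emph{Step 3}. Let $b:[0,\infty]\to[0,\infty]$ be continuous, finite exactly on $[0,3\kappa)$, and nonincreasing on $[0,2\kappa]$, with
\[
b(0)=t_0,\qquad b(\eps_k)=t_0-2a_k\quad(k\ge0).
\]
In particular $b=0$ on $[\eps_0,2\kappa]$. Apply Proposition \ref{prop:inverse} with $\beta=b\circ\ell$, and fix $x\in F$. On $H'$, for $r\in[a_k,2a_k]$,
\[
\beta(X_r)\le t_0-2a_k\le t_0-r .
\]
Thus $\beta(X_r)\le t_0-r$ throughout $[0,t_0]$. Also $\eps_0<\ell(X_{t_0})<2\kappa$ on $H'$, so by right-continuity $\beta(X_r)=0$ for $r$ in a right neighbourhood of $t_0$. By Fatou's lemma $\liminf_{t\downarrow t_0}v(t,x)\ge1/2$. On the other hand $v(t,x)=0$ for $t<t_0$. Therefore $\partial^-_tV(t_0,x)=0$ and $\partial^+_tV(t_0,x)\ge1/2$.
\end{proof}

Proposition \ref{prop:thin} completes the proofs of Theorems \ref{thm:point} and \ref{thm:polar}.

Finally we express Theorem \ref{thm:sharp} in terms of measures. Let $X$ be Brownian motion in $\RR^d$ and suppose that $G\in C_b(\RR^d)$ satisfies $\frac12\Delta G=\nu-\mu$ for two mutually singular Radon measures. Then $V-G$ solves the obstacle formulation of the one-phase Stefan problem with initial heat $\nu$ and latent heat $\mu$, and $V_t$ is the temperature. In the embedding problem $\nu$ is the initial law, $\mu$ is the target law and $\DD$ plays the role of Rost's barrier (see \cite{DA18,KK}). Write $\mathbb B_r(x)$ for the ball with centre $x$ and radius $r$.

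\begin{coroll}\label{cor:stefan}
Suppose that for each $x$ there are $C,\gamma>0$ such that, for small $r$,
\[
\mu(\mathbb B_r(x))\le Cr^\gamma\quad\text{if }d=2,\qquad
\mu(\mathbb B_r(x))\le Cr^d|\log r|^{2/(d-2)}\quad\text{if }d\ge3 .
\]
Then $V_t$ is continuous on $(0,\infty)\times\RR^d$, and every point of $\DD\cap\{t>0\}$ is regular for $\DD$. If $d\ge3$ and $\beta>2/(d-2)$, both conclusions fail for a pair $(\nu,\mu)$ with compactly supported densities, where the density of $\nu$ is bounded and that of $\mu$ is at most $C(1+|\log|y||)^\beta$.
\end{coroll}
\begin{proof}
By Green's formula, with a constant $c_d>0$,
\[
G(x)-\MM_\varrho G(x)=c_d\int_0^\varrho(\mu-\nu)(\mathbb B_r(x))\,r^{1-d}\,dr\le c_d\int_0^\varrho\mu(\mathbb B_r(x))\,r^{1-d}\,dr .
\]
The first claim follows from Theorems \ref{thm:sharp} i) and \ref{thm:polar} iii), with the gauges used for Corollary \ref{cor:dim}. (A point with $t<s(x)$ is also regular. Otherwise the argument in Step 3 of the proof of Theorem \ref{thm:polar} iii), with upper semicontinuity of $u$ in place of Lemma \ref{lem:fine}, would give $u(t,x)>0$.) For the second claim take the gain in the proof of Corollary \ref{cor:dim}, which equals $-|y|^2|\log|y||^\beta$ near the origin. It satisfies $-\frac12\Delta G(y)\sim d\,|\log|y||^\beta$ as $y\to0$.
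\end{proof}

We end with a comment on the role of Assumption (S).

\begin{remark}
Theorem \ref{thm:polar} i) is false under (A.1) and (A.2) alone. Let $X$ be a symmetric stable process on $\RR$ of index less than one, plus a nonzero drift. It belongs to (E.2). Its points are not polar, but they are irregular for themselves \cite[Sec.~43]{Sa}. By Theorem \ref{thm:point} ii) there is a gain for which $\KK_G$ is not polar.
\end{remark}

\appendix
\section{Appendix}

Killing multiplies $p_t$ by $e^{-\lambda t}$ and affects none of the assumptions, so we take $\lambda=0$. The reference measure is Lebesgue measure.

\begin{proof}[Verification of the assumptions for (E.1)]
The generator is a symmetric divergence-form operator plus a bounded drift. Girsanov's theorem gives (S). By \cite{Ar} the transition density is continuous and, for $t$ in a bounded interval,
\[
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)} .
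\]
This gives (A.1) and (A.2). For $L\ge C^2$ and small $\delta$ it also gives $p_\delta\le C^2L^{d/2}p_{L\delta}$, which implies (A.3).
\end{proof}

\begin{proof}[Verification of the assumptions for (E.2)]
\emph{Step 1}. By Fourier inversion $p_t(x,y)=\pi_t(y-x)$ with $\pi$ jointly continuous. This is (A.1), and (S) is immediate in the symmetric case.

Let $\Pi_1$ be the L\'evy measure restricted to $\{|z|>1\}$, and let $X^0$ be the process obtained by removing these jumps, started at zero. Its exponent differs from $\psi$ by a bounded function. So its densities $\pi^0_t$ are bounded for $t\ge a/2$. Since its jumps are bounded, $\sup_{t\le b}\EE e^{2|X^0_t|}<\infty$. For $t\in[a,b]$ the convolution identity gives
\[
\pi^0_t(y)\le2\|\pi^0_{t/2}\|_\infty\,\PP\big(|X^0_{t/2}|\ge|y|/2\big)\le Ce^{-|y|}.
\]
Hence $\pi_t\le C\sum_{k\ge0}\frac{b^k}{k!}\,e^{-|\cdot|}*\Pi_1^{*k}$ for all $t\in[a,b]$. The right-hand side is integrable, which proves (A.2).
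\vspace{6pt}

\noindent\emph{Step 2}. Suppose that the Gaussian covariance $\Sigma$ is non-degenerate. The rest of the process, at time $\delta$, is $o(\sqrt\delta)$ in probability. So $(X_\delta-x)/\sqrt\delta$ and $(X_{L\delta}-x)/\sqrt\delta$ converge in total variation to $N(0,\Sigma)$ and $N(0,L\Sigma)$. For $L\ge1$ the first limiting density is at most $L^{d/2}$ times the second. Thus (A.3) holds with $\theta=1/2$ and $C_L=L^{d/2}$.
\vspace{6pt}

\noindent\emph{Step 3}. Suppose that $X$ is symmetric. The function $q(t):=\pi_t(0)=(2\pi)^{-d}\int e^{-t\psi}$ is log-convex. It satisfies $\pi_t\le q(t)$, and $q(t)\le Ct^{-N}$ for $t\le1$ with $N=d/\gamma$. For each $L>1$ there are arbitrarily small $\delta$ with
\[
q(\delta)\le L^{N+1}q(L\delta),
\]
since otherwise iteration would contradict the bound on $q$. For such $\delta$ put $r:=L\delta$. By log-convexity, if $L$ is large,
\[
\int\pi_\delta\pi_r=q(r+\delta)\ge L^{-(N+1)/(L-1)}q(r)\ge q(r)/2 .
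\]
Since $\pi_r\le q(r)$, the set $\{\pi_r\ge q(r)/4\}$ has mass at least $1/4$ under $\pi_\delta$. On this set $\pi_\delta\le q(\delta)\le4L^{N+1}\pi_r$. So (A.3) holds with $\theta=1/4$ and $C_L=4L^{N+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D.G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).
\bibitem{ACM18} I. Athanasopoulos, L. Caffarelli, E. Milakis. On the regularity of the non-dynamic parabolic fractional obstacle problem. \emph{J. Differential Equations} 265 (2018).
\bibitem{ACM19} I. Athanasopoulos, L. Caffarelli, E. Milakis. Parabolic obstacle problems, quasi-convexity and regularity. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019).
\bibitem{BCGH} J. Backhoff, A.M.G. Cox, A. Grass, M. Huesmann. Switching identities by probabilistic means. Preprint (2020).
\bibitem{BDM} A. Blanchet, J. Dolbeault, R. Monneau. On the continuity of the time derivative of the solution to the parabolic obstacle problem with variable coefficients. \emph{J. Math. Pures Appl.} 85 (2006).
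\bibitem{BG} R.M. Blumenthal, R.K. Getoor. \emph{Markov Processes and Potential Theory}. Academic Press, 1968.
\bibitem{CFi} L. Caffarelli, A. Figalli. Regularity of solutions to the parabolic fractional obstacle problem. \emph{J. Reine Angew. Math.} 680 (2013).
\bibitem{CFr} L. Caffarelli, A. Friedman. Continuity of the temperature in the Stefan problem. \emph{Indiana Univ. Math. J.} 28 (1979).
\bibitem{Ch} R.M. Chacon. \emph{Barrier stopping times and the filling scheme}. PhD thesis, University of Washington, 1985.
\bibitem{CG} A.M.G. Cox, A.M. Grass. Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218.
\bibitem{COT} A.M.G. Cox, J. Ob\l\'oj, N. Touzi. The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem{CP} A.M.G. Cox, G. Peskir. Embedding laws in diffusions by functions of time. \emph{Ann. Probab.} 43 (2015).
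\bibitem{CW} A.M.G. Cox, J. Wang. Optimal robust bounds for variance options. Preprint (2013).
\bibitem{DA18} T. De Angelis. From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod embedding. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1505.02724.
\bibitem{DA22} T. De Angelis. Stopping spikes, continuation bays and other features of optimal stopping with finite-time horizon. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{DP} T. De Angelis, G. Peskir. Global $C^1$ regularity of the value function in optimal stopping problems. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{DE} A. Dvoretzky, P. Erd\H os. Some problems on random walk in space. \emph{Proc. Second Berkeley Symposium} (1951).
\bibitem{FRS} A. Figalli, X. Ros-Oton, J. Serra. The singular set in the Stefan problem. \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
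\bibitem{IM} K. It\^o, H.P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1965.
\bibitem{KK} I.C. Kim, Y.-H. Kim. The Stefan problem and free targets of optimal Brownian martingale transport. arXiv:2110.03831.
\bibitem{LS} P. Laurence, S. Salsa. Regularity of the free boundary of an American option on several assets. \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{Mc} T.R. McConnell. The two-sided Stefan problem with a spatially dependent latent heat. \emph{Trans. Amer. Math. Soc.} 326 (1991).
\bibitem{Mu} S. Munoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741.
\bibitem{PSt} J. Palczewski, \L. Stettner. Finite horizon optimal stopping of time-discontinuous functionals with applications to impulse control with delay. \emph{SIAM J. Control Optim.} 48 (2010).
\bibitem{PSh} G. Peskir, A.N. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.
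\bibitem{Ro} H. Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14 (1971).
\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Sk} A.V. Skorokhod. \emph{Studies in the Theory of Random Processes}. Addison-Wesley, 1965.
\bibitem{Sp} F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87 (1958).
\end{thebibliography}

\end{document}
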